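# The stochastic six vertex model from the skew Cauchy identity, used twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin, Bufetov and Wheeler proved that the height function of the stochastic six vertex model along a down-right path has, up to a deterministic change of variables, the law of the lengths of the partitions in a Hall–Littlewood process. We give a short proof for all paths and all inhomogeneous parameters. We write the classical skew Cauchy identity for a pair of partitions, and again for the same pair with their first columns duplicated. Eliminating one unknown between the two equations produces the six vertex probabilities.

## 1. The theorem

Fix $0<t<1$ and positive numbers $a_1,a_2,\dots$ and $b_1,b_2,\dots$ with $a_xb_y<1$ for all $x,y$. Put
$$\Pi(u)=\frac{1-tu}{1-u}.$$

**The six vertex model.** Up-right paths travel through the vertices $(x,y)\in\mathbb Z_{\ge1}^2$, with at most one path on each edge. One path enters each row from the left, and none enters from below. If two paths enter a vertex, both outgoing edges are occupied. If none enters, neither is. If exactly one path enters $(x,y)$, it leaves to the right with probability
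$$\frac{1-u}{1-tu}\ \text{ if it came from the left},\qquad \frac{1-t}{1-tu}\ \text{ if it came from below},\tag{1}$$
where $u=a_xb_y$. Otherwise it leaves upward. Different vertices use independent randomness. This is the model of [BBW], in the parameters of [BBW, §5.1].

For $x,y\ge0$, the height $h(x+1,y)$ is the number of paths that enter column $x+1$ in one of the rows $1,\dots,y$. Set
$$H(x,y)=y-h(x+1,y).$$
By conservation of paths, $H(x,y)$ is the number of paths leaving the rectangle $[1,x]\times[1,y]$ through its top. It vanishes on both axes.

**The Hall–Littlewood process.** Let $\gamma=(z_0,\dots,z_{M+N})$ be a lattice path from $(0,N)$ to $(M,0)$ with unit steps right or down. Consider sequences of partitions $\lambda^{(0)},\dots,\lambda^{(M+N)}$ whose first and last terms are empty. The weight $W_\gamma$ of such a sequence is a product of skew Hall–Littlewood polynomials, in which the $r$-th step contributes
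$$
\begin{cases}
P_{\lambda^{(r)}/\lambda^{(r-1)}}(a_x)&\text{if it is }(x-1,y)\to(x,y),\\[2pt]
Q_{\lambda^{(r-1)}/\lambda^{(r)}}(b_y)&\text{if it is }(x,y)\to(x,y-1).
\end{cases}
$$
Let $D_\gamma$ be the set of vertices of $\mathbb Z_{\ge1}^2$ lying weakly southwest of some point of $\gamma$, and let $Z_\gamma=\prod_{(x,y)\in D_\gamma}\Pi(a_xb_y)$. The Hall–Littlewood process along $\gamma$ is the measure $W_\gamma/Z_\gamma$.

Write $\lambda'_c$ for the length of the $c$-th column of $\lambda$, and $\ell(\lambda)=\lambda'_1$.

**Theorem** (Borodin–Bufetov–Wheeler). *For every down-right path $\gamma$, the vector $(\ell(\lambda^{(r)}))_{r=0}^{M+N}$ under the Hall–Littlewood process along $\gamma$ has the same law as $(H(z_r))_{r=0}^{M+N}$.*

This is the main theorem of [BBW], Theorem 4.3 there. Their sign string has $S(r)=+1$ for a right step and $S(r)=-1$ for a down step. Their Theorem 4.1 is a special case. Their Theorems 5.5 and 5.6 follow by encoding each of the two vectors $(k_r)$ as the string $T(r)=S(r)-2(k_r-k_{r-1})$. The continuous-time RSK dynamics of [BBW, §6] is a separate topic that we do not treat.

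## 2. Earlier proofs and what is new

Borodin [B] proved the one-point case by comparing contour integral formulas for moments, and [BBW, §4] extends that comparison to points on a line. For general paths, the following proofs are known.

- The proof in [BBW, §5] realizes Hall–Littlewood polynomials in a $t$-boson lattice model. It checks a Yang–Baxter equation consisting of sixteen relations, iterates it along a row, and takes an infinite-volume limit to get exchange relations.
- Bufetov and Matveev [BM] construct a randomized Hall–Littlewood RSK algorithm. They prove that it samples the process and identify the evolution of its first column.
- Bufetov and Petrov [BP], and Bufetov, Mucciconi and Petrov [BMP], turn the Yang–Baxter equation into local random moves and find the vertex model as a marginal of the resulting field. Petrov's recent survey [P, §7] follows this route.

These arguments establish a refinement of the skew Cauchy identity by working through the whole of the Young diagrams. The new observation here is that **the refinement needed for the theorem follows from two instances of the unrefined identity**, and comparing those instances involves only the first two columns. To our knowledge this argument has not appeared before. It needs no Yang–Baxter equation, auxiliary lattice model, infinite-volume limit, insertion algorithm or moment formula. The probabilities (1) come out of the computation and do not have to be known in advance.

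The statement of the Lemma below is equivalent to the exchange relations of [BBW, §5.4]; its proof is what is new. The induction in §5 is the usual one for Fomin's growth diagrams, as in [BM, BMP]. Adding or removing a first column is a classical device, used for other refined Cauchy identities in [BWZ, §2.3].

## 3. Two textbook facts

We use only the explicit form of the weights that define the process and the identity that normalizes it.

**One-variable formulas** [M, Ch. III, §5]. Write $\kappa\prec\lambda$ if $\theta_c:=\lambda'_c-\kappa'_c\in\{0,1\}$ for all $c\ge1$. In that case
$$
\begin{aligned}
P_{\lambda/\kappa}(a)&=a^{\theta_1+\theta_2+\cdots}\prod_{c:\ (\theta_c,\theta_{c+1})=(0,1)}\bigl(1-t^{\kappa'_c-\kappa'_{c+1}}\bigr),\\
Q_{\lambda/\kappa}(b)&=b^{\theta_1+\theta_2+\cdots}\prod_{c:\ (\theta_c,\theta_{c+1})=(1,0)}\bigl(1-t^{\lambda'_c-\lambda'_{c+1}}\bigr).
\end{aligned}\tag{2}
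$$
Otherwise both vanish. Note that $\kappa\prec\lambda$ implies $\ell(\lambda)-\ell(\kappa)\in\{0,1\}$.

**Skew Cauchy identity** [M, Ch. VI, §7, Example 6, at $q=0$]. For all partitions $\lambda,\mu$ and all $a,b>0$ with $ab<1$,
$$\sum_\nu P_{\nu/\lambda}(a)\,Q_{\nu/\mu}(b)=\Pi(ab)\sum_\kappa Q_{\lambda/\kappa}(b)\,P_{\mu/\kappa}(a).\tag{3}$$

Identity (3) makes no reference to lengths or to vertex models. It is a formal consequence of the ordinary Cauchy identity, and the Appendix recalls the short derivation.

## 4. One vertex

We first restate rule (1) in terms of $H$. Around a vertex $(x,y)$, put
$$
\begin{array}{ll}
l=H(x-1,y), & j=H(x,y),\\
i=H(x-1,y-1),\quad & m=H(x,y-1).
\end{array}
$$
The numbers of paths on the bottom, left and top edges of the vertex are $m-i$, $1-(l-i)$ and $j-l$. Hence $l-i,\ m-i\in\{0,1\}$, and the number of entering paths is $1+m-l$. There are two cases.

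- If $l\ne m$, then zero or two paths enter, and $j=\max(l,m)$.
- If $l=m=n$, then one path enters, from the left if $i=n$ and from below if $i=n-1$. We get $j=n$ with probability $\frac{1-u}{1-tu}$ or $\frac{1-t}{1-tu}$ respectively, and $j=n+1$ otherwise.

Denote this transition probability by $K_u(j\mid l,i,m)$. Set it to zero unless $l-i,\ m-i\in\{0,1\}$.

Now fix $\lambda,\mu,a,b$ as in (3), put $u=ab$, and split both sums in (3) by length:
$$F_j=\sum_{\ell(\nu)=j}P_{\nu/\lambda}(a)\,Q_{\nu/\mu}(b),\qquad G_i=\sum_{\ell(\kappa)=i}Q_{\lambda/\kappa}(b)\,P_{\mu/\kappa}(a).$$
All terms are nonnegative, and the sums are finite by (3).

**Lemma.** *For every $j$,*
$$F_j=\Pi(u)\sum_i G_i\,K_u\bigl(j\mid \ell(\lambda),i,\ell(\mu)\bigr).\tag{4}$$

*Proof.* Suppose first that $\ell(\lambda)\neq\ell(\mu)$. If the lengths differ by more than one, all $F_j$ and $G_i$ vanish. If they differ by one, then $F_j$ vanishes unless $j$ is the larger length, and $G_i$ vanishes unless $i$ is the smaller. So (4) is just (3).

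Now let $\ell(\lambda)=\ell(\mu)=n$. Only $F_n,F_{n+1},G_n,G_{n-1}$ can be nonzero, and (3) reads
$$F_n+F_{n+1}=\Pi(u)\,(G_n+G_{n-1}).\tag{5}$$

For $s\ge\ell(\rho)$, let $\rho+1^s$ be the partition obtained by gluing a column of length $s$ to the left of $\rho$. Every partition has exactly one such representation, with $\varnothing=\varnothing+1^0$. We apply (3) a second time, to the pair
$$\lambda+1^n,\qquad \mu+1^n.$$

The partitions contributing on the left are the $\nu+1^s$ with $\nu\succ\lambda,\mu$, with $s\in\{n,n+1\}$ and $s\ge\ell(\nu)$. Those contributing on the right are the $\kappa+1^s$ with $\kappa\prec\lambda,\mu$, with $s\in\{n-1,n\}$ and $s\ge\ell(\kappa)$.

Gluing keeps every old factor in (2), with its index shifted by one. The only new factors are $a^{\theta_1}$, $b^{\theta_1}$ and those with $c=1$, where $\theta$ now refers to the glued shapes. The two skew shapes in a summand have the same $(\theta_1,\theta_2)$. So each new summand is the old summand for $\nu$ or $\kappa$ times the following multiplier.

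| old partition | $s$ | $(\theta_1,\theta_2)$ | multiplier |
|---|---|---|---|
| $\ell(\nu)=n$ | $n$ | $(0,0)$ | $1$ |
| $\ell(\nu)=n$ | $n+1$ | $(1,0)$ | $u(1-t)$ |
| $\ell(\nu)=n+1$ | $n+1$ | $(1,1)$ | $u$ |
| $\ell(\kappa)=n$ | $n$ | $(0,0)$ | $1$ |
| $\ell(\kappa)=n-1$ | $n$ | $(0,1)$ | $1-t$ |
| $\ell(\kappa)=n-1$ | $n-1$ | $(1,1)$ | $u$ |

(For $n=0$ the last two rows do not occur, and $G_{-1}=0$.) The second instance of (3) is therefore
$$(1+u-tu)\,F_n+u\,F_{n+1}=\Pi(u)\,\bigl(G_n+(1-t+u)\,G_{n-1}\bigr).\tag{6}$$
Subtract $u$ times (5) from (6) and divide by $1-tu$:
$$F_n=\Pi(u)\left(\frac{1-u}{1-tu}\,G_n+\frac{1-t}{1-tu}\,G_{n-1}\right).$$
This is (4) for $j=n$. Subtracting it from (5) gives (4) for $j=n+1$. For all other $j$, both sides vanish. ∎

## 5. Proof of the Theorem

For an integer vector $\mathbf k=(k_0,\dots,k_{M+N})$, put
$$A_\gamma(\mathbf k)=\frac1{Z_\gamma}\sum_{\ell(\lambda^{(r)})=k_r\ \forall r}W_\gamma,\qquad B_\gamma(\mathbf k)=\mathbb P\bigl(H(z_r)=k_r\ \ \forall r\bigr).$$
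We prove $A_\gamma=B_\gamma$ by induction on $|D_\gamma|$.

If $D_\gamma$ is empty, then $\gamma$ runs down the vertical axis and along the horizontal axis. In a sequence of nonzero weight, every partition is then contained in $\lambda^{(0)}$ or in $\lambda^{(M+N)}$, so all are empty. This sequence has weight $1=Z_\gamma$. Since $H$ vanishes on the axes, $A_\gamma=B_\gamma$.

Otherwise $\gamma$ has a right step followed by a down step:
$$z_{r-1}=(x-1,y),\qquad z_r=(x,y),\qquad z_{r+1}=(x,y-1).$$
Let $\gamma'$ be the path with $z_r$ replaced by $(x-1,y-1)$, and put $u=a_xb_y$. Then $D_{\gamma'}=D_\gamma\setminus\{(x,y)\}$ and $Z_\gamma=\Pi(u)Z_{\gamma'}$. Write $\mathbf k^{i}$ for $\mathbf k$ with $k_r$ replaced by $i$.

Fix all partitions except the $r$-th, and write $\lambda=\lambda^{(r-1)}$ and $\mu=\lambda^{(r+1)}$. The $r$-th partition enters $W_\gamma$ as $\nu$ in the factor $P_{\nu/\lambda}(a_x)Q_{\nu/\mu}(b_y)$. It enters $W_{\gamma'}$ as $\kappa$ in the factor $Q_{\lambda/\kappa}(b_y)P_{\mu/\kappa}(a_x)$. All other factors agree. Multiply (4), with $j=k_r$, by these common factors, sum over the other partitions with their prescribed lengths, and divide by $Z_\gamma$. This gives
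$$A_\gamma(\mathbf k)=\sum_i A_{\gamma'}(\mathbf k^{i})\,K_u(k_r\mid k_{r-1},i,k_{r+1}).$$

In the vertex model, $H(z)$ depends only on the randomness at vertices weakly southwest of $z$. Since $(x,y)\notin D_{\gamma'}$, the randomness at $(x,y)$ is independent of the values of $H$ along $\gamma'$. Hence
$$B_\gamma(\mathbf k)=\sum_i B_{\gamma'}(\mathbf k^{i})\,K_u(k_r\mid k_{r-1},i,k_{r+1}).$$
By induction $A_{\gamma'}=B_{\gamma'}$, and so $A_\gamma=B_\gamma$. ∎

## Appendix: the standard derivation of (3)

For sets of variables $X,Y$, the Cauchy identity [M, Ch. III, (4.4)] is
$$\sum_\nu P_\nu(X)Q_\nu(Y)=\Pi(X;Y):=\prod_{x\in X,\,y\in Y}\Pi(xy).$$
The skew functions are characterized by $P_\nu(X,a)=\sum_\lambda P_{\nu/\lambda}(a)P_\lambda(X)$, and likewise for $Q$.

Taking the coefficient of $Q_\kappa(Y)$ in $\Pi(X;b)\Pi(X;Y)=\Pi(X;Y,b)$ gives the first identity below, and the second is symmetric:
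$$\Pi(X;b)P_\kappa(X)=\sum_\lambda Q_{\lambda/\kappa}(b)P_\lambda(X),\qquad \Pi(a;Y)Q_\kappa(Y)=\sum_\mu P_{\mu/\kappa}(a)Q_\mu(Y).$$
Now take the coefficient of $P_\lambda(X)Q_\mu(Y)$ in
$$\sum_\nu P_\nu(X,a)Q_\nu(Y,b)=\Pi(ab)\sum_\kappa \Pi(X;b)P_\kappa(X)\cdot\Pi(a;Y)Q_\kappa(Y).$$
This gives (3) as an identity of power series in $a,b$. Its left side has nonnegative terms, and its right side is a polynomial times $\Pi(ab)$. So it holds numerically for $a,b>0$ with $ab<1$.
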